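\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Theo]{Remark}

\begin{document}
\title[The Rayleigh limit for loop-erased random walk]{A short proof of the Rayleigh limit for loop-erased random walk on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schweinsberg proved that on many large finite graphs, among them the tori $\Z_n^d$ with $d\ge4$, the rescaled length of a loop-erased random walk converges to the Rayleigh process. We give a short proof of this theorem, under a slightly weaker mixing hypothesis. The proof combines a Poisson approximation for the long loops with a deterministic description of the loop-erased path. It requires neither concentration estimates for capacities nor a tightness argument. The four-dimensional torus uses three classical estimates of Lawler on $\Z^4$, and the rest of the proof is self-contained.
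\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda=(u_a,\dots,u_b)$ be a sequence of vertices of a graph. Reading $\lambda$ from left to right and deleting each loop as it closes leaves a self-avoiding sequence $LE(\lambda)$, the loop erasure of $\lambda$. Equivalently, let $\sigma_0=\max\{t:u_t=u_a\}$ and, as long as $\sigma_i<b$, let $\sigma_{i+1}=\max\{t:u_t=u_{\sigma_i+1}\}$. Then $LE(\lambda)=(u_{\sigma_0},u_{\sigma_1},\dots)$. We call the $\sigma_i$ the \emph{retained times} of $\lambda$. The same definition applies to an infinite path that visits each vertex finitely often.

Loop-erased random walk was introduced by Lawler \cite{law80}. On $\Z^d$, the fraction of the first $t$ steps that survive is of order one if $d\ge5$, and of order $(\log t)^{-1/3}$ if $d=4$; see \cite{lawler,law95}. On a finite graph, the walk eventually runs into parts of the path that it made long before, and a macroscopic piece is then erased at once. Peres and Revelle \cite{perrev} analyzed these long loops on a class of high-dimensional graphs in order to identify the scaling limit of the uniform spanning tree, and Schweinsberg \cite{schw4} extended their analysis to $\Z_n^4$. Building on these two papers, Schweinsberg \cite{schw} proved Pitman's conjecture on how the length of the loop-erased path evolves in time. Our purpose is to give a simpler proof of that result.

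Let $(G_n)_{n=1}^\infty$ be finite, connected, vertex-transitive graphs whose numbers of vertices $|G_n|$ tend to infinity. Let $(X_t)_{t\ge0}$ be the lazy random walk on $G_n$, which holds with probability $1/2$ and otherwise steps to a uniformly chosen neighbor. Write $p_t(x,y)$ for its transition probabilities, fix a vertex $o$, and let
$$\tau_n=\min\Big\{t:\ \max_x\big||G_n|\,p_t(o,x)-1\big|\le\tfrac12\Big\}.$$
As in \cite{schw}, there are two cases.

\medskip
\noindent{\bf Case 1}: We have $\tau_n=o(|G_n|^{1/2})$ and
$$\sup_n\sum_{0\le t\le|G_n|^{1/2}}(t+1)\,p_t(o,o)<\infty.$$

\noindent{\bf Case 2}: The graph $G_n$ is the torus $\Z_n^4$.
\medskip

The limit is the Rayleigh process of Evans, Pitman, and Winter \cite{epw}. Given a Poisson process $\Pi$ of unit intensity on $(0,\infty)^2$, the Rayleigh process started from $0$ is
\begin{equation}\label{Rdef}
R(t)=t\wedge\inf\{x+t-s:\ (s,x)\in\Pi,\ s\le t\}.
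\end{equation}
It has finitely many jumps in each bounded time interval and has slope one between them.

\begin{Theo}\label{main}
Let $Y_t$ be the number of vertices of $LE((X_s)_{s=0}^t)$. In either case, there are sequences $(a_n)$ and $(b_n)$, bounded away from zero and infinity, for which the processes
$$Z_n(t)=\begin{cases}
b_n|G_n|^{-1/2}\,Y_{\lfloor a_n|G_n|^{1/2}t\rfloor}&\text{in case 1,}\\
b_nn^{-2}(\log n)^{-1/6}\,Y_{\lfloor a_nn^2(\log n)^{1/2}t\rfloor}&\text{in case 2}
\end{cases}$$
converge in distribution to $R$ in the Skorohod topology.
\end{Theo}

\begin{Rmk}
In \cite{schw}, case 1 requires $\tau_n=o(|G_n|^{1/2-\delta})$ for some $\delta>0$. Theorem \ref{main} therefore contains Theorem 1.1 of \cite{schw}. In particular it covers complete graphs, hypercubes, transitive expanders, and $\Z_n^d$ for $d\ge5$.
\end{Rmk}

The proof in \cite{schw} cuts the walk into segments. It takes from \cite{perrev,schw4} the facts that the length and the capacity of each loop-erased segment are sharply concentrated, and that the segments can consequently be coupled, one at a time, with the steps of a walk on a complete graph. This yields the finite-dimensional distributions, and relative compactness is proved separately. Archer and Shalev \cite{as} follow the structure of \cite{schw} for a variant of the model. Angtuncio Hern\'andez, Berzunza Ojeda, and Winter \cite{abw} prove a related limit theorem for the tree-valued Aldous--Broder chain in the transient regime.

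We keep the segments, but make three changes. First, we approximate the whole array of intersections between segments at once, without conditioning on the past. An upper bound on a second moment then replaces concentration of the capacity. Second, we count retained times with a bounded, $2$-dependent sequence, so that a variance bound controls all lengths. Third, we describe the loop-erased path at every time, which gives Skorohod convergence directly. No result of \cite{perrev,schw,schw4} is used.

Several ideas are borrowed. Segments, local loop erasure, and local cut times are used as in \cite{perrev,schw4}, and go back to Chapter 7 of \cite{lawler}. The discretization of $\Pi$ is close to the one in \cite{schw}. Lemma \ref{betalem} is the argument of Lyons, Peres, and Schramm \cite{lps}. Lemma \ref{poisson} is a Poisson approximation of the kind found in \cite{sb,agg}, which we prove by Lindeberg's replacement method. The last-intersection argument in section \ref{case1} is Lawler's \cite{lawler}, and it serves the same purpose in \cite{perrev}.

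In section \ref{convsec} we state five estimates for short pieces of the walk and deduce Theorem \ref{main} from them, treating both cases together. The estimates are proved in section \ref{estsec}.

\section{Convergence to the Rayleigh process}\label{convsec}

We write $N=|G_n|$ and $\tau=\tau_n$, usually omit the index $n$, and assume that $n$ is large. Positive constants $c,C$ do not depend on $n$, and $\asymp$ means that a ratio lies between two such constants. Intervals of times for the walk are intervals of integers. For such an interval $J$, we write $X(J)$ for the path $(X_t)_{t\in J}$ or for its range, and $\Ret(J)$ for its set of retained times.

By transitivity, the law of $(Y_t)$ does not depend on the starting point, so we take $X_0$ to be uniform. Let $X'$ be an independent copy of $X$. We use two standard facts. First, if $t\ge\tau$, then
\begin{equation}\label{mix}
p_t(x,y)\le\frac3{2N}\qquad\text{and}\qquad\frac12\sum_y\Big|p_t(x,y)-\frac1N\Big|\le2^{-\lfloor t/\tau\rfloor}.
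\end{equation}
Second, by transitivity and the Markov property, automorphism-invariant functions of pieces of $X$ are independent when their time intervals share at most endpoints.

\subsection{Short pieces of the walk}

We use a time scale $L$, a length scale $M$, and a window size $w$, given by
\begin{align*}
&L=M=N^{1/2},&&w=\lceil(\tau L)^{1/2}\rceil&&\text{in case 1,}\\
&L=n^2(\log n)^{1/2},\quad M=n^2(\log n)^{1/6},&&w=\lceil n^2(\log n)^{1/20}\rceil&&\text{in case 2.}
\end{align*}
The \emph{windows} are $W_k=[kw,(k+1)w)$ for $k\ge0$. For $k\ge1$, put $W_k^+=W_{k-1}\cup W_k\cup W_{k+1}$ and
$$\ell_k=|\Ret(W_k^+)\cap W_k|,\qquad\gamma=E[\ell_1]/w.$$
A time $u\in J$ is a \emph{cut time} of $X(J)$ if $X_s\ne X_t$ for all $s,t\in J$ with $s\le u<t$. In that case, it is immediate from the definition of retained times that
\begin{equation}\label{cut}
\Ret(J)=\Ret(J\cap[0,u])\cup\Ret(J\cap(u,\infty)),
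\end{equation}
and $u$ itself is retained. A time in $W_k$ is a \emph{local cut time} if it is a cut time of $X(W_k^+)$. Finally, let
$$\Cp_k(J)=P\big(X(J)\cap X'[0,k)\ne\emptyset\,\big|\,X\big).$$
This quantity is monotone and subadditive in both $k$ and $J$, and is at most $k|J|/N$.

\begin{Prop}\label{est}
The following hold in both cases.
\begin{enumerate}
\item[(a)] $w=o(M)$, $M\le L$, and $\tau\log(L/w)=o(w)$.
\item[(b)] $\sum_{t\le M}(t+1)p_t(o,o)\le CL^2/N$.
\item[(c)] $E[\Cp_w(W_0)^2]\le C(w/L)^4$.
\item[(d)] The probability that $W_1$ contains no local cut time is $o(w/L)$.
\item[(e)] $\gamma\asymp M/L$.
\end{enumerate}
\end{Prop}

The rest of this section uses only Proposition \ref{est}, whose parts we refer to as (a)--(e).

\subsection{Poisson approximation for the long loops}

Let $q=\lfloor(M/w)^{1/2}\rfloor$ and $r=qw$, so that $q\to\infty$ and $r=o(M)$. The $j$th \emph{segment} is
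$$A_j=[(j-1)r+w,\,jr)=W_{(j-1)q+1}\cup\dots\cup W_{jq-1}.$$
Thus one window separates consecutive segments. For $i<j$, let $I_{i,j}$ be the indicator of the event that $LE(X(A_i))$ meets $X(A_j)$. The probability of the corresponding event for independent segments is
$$\beta=P\big(LE(X(A_1))\cap X'(A_1)\ne\emptyset\big).$$
By subadditivity, $\Cp_r(A_1)\le q\sum_{k=1}^{q-1}\Cp_w(W_k)$, so (c) gives
\begin{equation}\label{cap2}
E[\Cp_r(A_1)^2]\le C(r/L)^4.
\end{equation}

\begin{Lemma}\label{betalem}
We have $\beta\asymp(r/L)^2$.
\end{Lemma}

\begin{proof}
The upper bound follows from (\ref{cap2}). For the lower bound, put $k=r-w$ and shift the time interval $A_1$ to $[0,k)$. Suppose that $0\le t\le s<k$ and $X_s=X'_t$, and write $LE(X[0,s])=(v_0,\dots,v_l)$. The paths $X[s,k)$ and $X'[t,t+k-s)$ both start at $v_l$. Let $i$ and $i'$ be the least indices such that the first path visits $v_i$ and the second visits $v_{i'}$. Call the pair $(s,t)$ \emph{good} if $i'\le i$.

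Given $X[0,s]$ and $X'[0,t]$, the two paths are independent and identically distributed. Hence each pair with $t\le s$ is good with probability at least $1/(2N)$, and the number $H$ of good pairs satisfies $E[H]\ge k^2/(4N)$. Moreover, $(v_0,\dots,v_i)$ is an initial part of $LE(X[0,k))$, so a good pair gives a vertex $v_{i'}$ that lies on both $LE(X[0,k))$ and $X'[0,k)$. Thus $\beta\ge P(H>0)$.

By symmetry and transitivity,
$$P(X_s=X'_t,\ X_{s'}=X'_{t'})=N^{-1}p_{|s-s'|+|t-t'|}(o,o).$$
Summing over the four times and using (b), we get
$$E[H^2]\le\frac{4k^2}N\sum_{u\le2k}(u+1)p_u(o,o)\le\frac{Ck^2L^2}{N^2}.$$
Therefore $\beta\ge E[H]^2/E[H^2]\ge ck^2/L^2$.
\end{proof}

Now fix $T>0$ and let $m=\lceil TL/r\rceil$, which tends to infinity. Constants in Lemmas \ref{poisson}--\ref{errlem} may depend on $T$.

\begin{Lemma}\label{poisson}
With probability tending to one, each of $X(A_1),\dots,X(A_m)$ meets at most one of the others. Also, the total variation distance between $(I_{i,j})_{1\le i<j\le m}$ and an array of independent Bernoulli$(\beta)$ variables tends to zero.
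\end{Lemma}

\begin{proof}
By (\ref{mix}), the joint law of the $m$ paths is within total variation distance $m2^{-\lfloor w/\tau\rfloor}$ of the law of $m$ independent copies of $X(A_1)$. This distance tends to zero by (a), so we may assume that the paths are independent. By (\ref{cap2}), a given path then meets two given others with probability at most $Cm^{-4}$. A union bound over triples proves the first claim.

For the second claim, list the pairs $e=(i,j)$ in some order, and write $e'\sim e$ if $e'\ne e$ and the two pairs share an index. Let $f$ be a $[0,1]$-valued function of the array. Replace the entries $I_e$, one at a time, by new independent Bernoulli$(\beta)$ variables. The replacement of $I_e$ changes the expectation of $f$ by $E[(\beta-I_e)g]$, where $g\in[-1,1]$ is the difference between the values of $f$ with $1$ and with $0$ in position $e$. Let $g_0$ be the value of $g$ when the entries $I_{e'}$ with $e'\sim e$ that have not yet been replaced are set to zero. Then $g_0$ is independent of $I_e$, so
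$$\big|E[(\beta-I_e)g]\big|=\big|E[(\beta-I_e)(g-g_0)]\big|\le2\sum_{e'\sim e}E[(\beta+I_e)I_{e'}]\le Cm^{-3}.$$
There are fewer than $m^2$ replacements, so the total change is at most $C/m$.
\end{proof}

\subsection{The length of the loop-erased path}

Call a window of $A_j$ \emph{inner} if it is neither the first nor the last window of $A_j$. Let $\mathcal G$ be the event that the following three statements hold.
\begin{enumerate}
\item[(i)] Each of $W_1,\dots,W_{mq}$ contains a local cut time.
\item[(ii)] If $k+2\le l\le mq+1$ and $X(W_k)$ meets $X(W_l)$, then $W_k$ and $W_l$ are inner windows of two different segments.
\item[(iii)] Each of $X(A_1),\dots,X(A_m)$ meets at most one of the others.
\end{enumerate}

\begin{Lemma}\label{goodlem}
We have $P(\mathcal G)\to1$.
\end{Lemma}

\begin{proof}
Since $mq\asymp L/w$, (i) follows from (d), while (iii) is part of Lemma \ref{poisson}. By (\ref{mix}) and (c), if $l\ge k+2$, then $X(W_k)$ meets $X(W_l)$ with probability at most $\frac32E[\Cp_w(W_0)]\le C(mq)^{-2}$. Among the pairs in (ii), at most $Cm^2q$ include a window that is not inner, and at most $mq^2$ lie within a single segment. So (ii) fails with probability at most $C(1/q+1/m)$.
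\end{proof}

The following sets record which segments survive. Let $S_0=\emptyset$. If $I_{i,j}=0$ for all $i\in S_{j-1}$, let $S_j=S_{j-1}\cup\{j\}$. Otherwise let $S_j=S_{j-1}\cap[1,i]$, where $i$ is the least element of $S_{j-1}$ with $I_{i,j}=1$. Put
$$D=\sum_{1\le i<j\le m}I_{i,j},\qquad\Delta=\max_{0\le k<mq}\Big|\sum_{l=1}^k(\ell_l-\gamma w)\Big|.$$
The next lemma is deterministic.

\begin{Lemma}\label{pathlem}
On $\mathcal G$, there are times $0=\theta_0<\theta_1<\dots<\theta_m$ with $|\theta_j-jr|\le r$ such that
$$\big|Y_t-\gamma r|S_j|\big|\le(D+1)(2\Delta+7r)\qquad\text{whenever }\theta_j\le t<\theta_{j+1}.$$
\end{Lemma}

\begin{proof}
Let $u_0=-1$, and choose a local cut time $u_k\in W_k$ for $1\le k\le mq$. For $1\le j\le m$, put
$$B_j=(u_{(j-1)q},u_{jq}],\qquad\lambda_j=LE(X(B_j)).$$
The intervals $B_j$ partition $[0,u_{mq}]$, and we have $A_j\subset B_j$ and $|B_j|\le2r$.

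\smallskip
\emph{Step 1: short loops.} Suppose that $X_s=X_t$ and $s\le u_k<t<(mq+2)w$. Then $s$ and $t$ are not both in $W_k^+$, so their windows are neither equal nor adjacent. By (ii),
\begin{equation}\label{inner}
\text{$s$ and $t$ lie in inner windows of two different segments.}
\end{equation}
Let $J$ be one of the intervals $W_l^+$ with $l\le mq$, or $A_j$, or $B_j$. None of these meets inner windows of two different segments, so every $u_k\in J$ is a cut time of $X(J)$. By (\ref{cut}), on each interval $(u_{k-1},u_k]$ contained in $J$, the set $\Ret(J)$ agrees with
$$U=\bigcup_{k=1}^{mq}\Ret((u_{k-1},u_k]).$$
Since $W_k\subset(u_{k-1},u_{k+1}]\subset W_k^+$, it follows that
\begin{equation}\label{count}
\Ret(B_j)=U\cap B_j,\qquad\ell_k=|U\cap W_k|\quad(1\le k<mq),
\end{equation}
and that $\Ret(A_j)$ and $\Ret(B_j)$ agree on the inner windows of $A_j$.

By (\ref{inner}), any intersection of $X(B_i)$ with $X(B_j)$, where $i<j$, takes place at times in inner windows of $A_i$ and $A_j$. Hence $I_{i,j}=1$ exactly when $\lambda_i$ meets $X(B_j)$. Also, by (iii), each $X(B_j)$ meets at most one other $X(B_i)$.

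\smallskip
\emph{Step 2: long loops.} We claim that $LE(X[0,u_{jq}])$ is the concatenation, in increasing order, of paths $\mu_i$ with $i\in S_j$. Here each $\mu_i$ either equals $\lambda_i$ or is \emph{damaged}, which means that it lies in $X(B_i)\cup X(B_k)$ for some $k\le j$ with $I_{i,k}=1$.

The claim is trivial for $j=0$. Assume it for $j-1$. If $\mu_i$ is damaged, then $X(B_i)$ and $X(B_k)$ meet each other, so $X(B_j)$ meets neither of them. Therefore, for every $i\in S_{j-1}$, the path $X(B_j)$ meets $\mu_i$ if and only if $I_{i,j}=1$, and this happens for at most one $i$.

Until it meets the old loop-erased path, the walk during $B_j$ simply appends its own loop erasure to that path. If there is no meeting, we set $\mu_j=\lambda_j$ and $\theta_j=u_{jq}$. Otherwise, let $\theta_j$ be the first time in $B_j$ at which the walk meets $\mu_i$. From time $\theta_j$ to the end of $B_j$, the loop erasure consists of the paths $\mu_k$ with $k\in S_{j-1}$ and $k<i$, followed by a path in $X(B_i)\cup X(B_j)$. We take this last path as the new, damaged $\mu_i$. This proves the claim. Since $\theta_j\in B_j$, we have $|\theta_j-jr|\le r$.

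\smallskip
\emph{Step 3: counting.} Let $\theta_j\le t<\theta_{j+1}$. By Step 2, $LE(X[0,t])$ consists of the paths $\lambda_i$ with $i\in S_j$, of which at most $D$ have been replaced by paths with at most $4r$ vertices, followed by at most $2r$ further vertices. Thus
$$\Big|Y_t-\sum_{i\in S_j}|\lambda_i|\Big|\le4rD+2r.$$
By its construction, $S_j$ is a union of at most $D+1$ disjoint intervals of integers. If $[a,b]$ is one of them, then by (\ref{count}) the sum $\sum_{i=a}^b|\lambda_i|$ is within $2w$ of $\sum_{k=(a-1)q+1}^{bq-1}\ell_k$. It is therefore within $2\Delta+3w$ of $\gamma r(b-a+1)$. Adding these bounds proves the lemma.
\end{proof}

\begin{Lemma}\label{errlem}
The quantity $(D+1)(2\Delta+7r)/M$ tends to zero in probability.
\end{Lemma}

\begin{proof}
Since $m^2\beta\le C$, Lemma \ref{poisson} shows that $D$ is bounded in probability. Also $r=o(M)$. The variables $\ell_k$ with $k$ in a given residue class modulo $3$ are independent and identically distributed, and $E[\ell_k^2]\le wE[\ell_k]=\gamma w^2$. Doob's $L^2$ inequality, applied to each class, gives
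$$E[\Delta^2]\le Cmq\gamma w^2\le CMw=o(M^2),$$
where we used (e) and (a).
\end{proof}

\subsection{Coupling with the Rayleigh process}

Define $\eps>0$ by $e^{-\eps^2}=1-\beta$. By Lemma \ref{betalem}, $\eps\asymp r/L$, and in particular $\eps\to0$.

\begin{Lemma}\label{raylem}
The walk can be coupled with $R$ so that, with probability tending to one, $\big|\eps|S_j|-R(\eps j)\big|\le\eps$ for $0\le j\le m$.
\end{Lemma}

\begin{proof}
Suppose first that the $I_{i,j}$ are independent Bernoulli$(\beta)$ variables. Then $(I_{i,j})_{i<j}$ is independent of $S_1,\dots,S_{j-1}$. So $(|S_j|)$ has the law of the chain
$$h_0=0,\qquad h_j=\min(h_{j-1}+1,\xi_j),$$
where the $\xi_j$ are independent positive integers with $P(\xi_j>k)=(1-\beta)^k=e^{-k\eps^2}$. We may take
$$\xi_j=\min\{\lceil x/\eps\rceil:\ (s,x)\in\Pi,\ \lceil s/\eps\rceil=j\}.$$
Solving the recursion gives
$$\eps h_j=\eps j\wedge\inf\big\{\eps\lceil x/\eps\rceil+\eps j-\eps\lceil s/\eps\rceil:\ (s,x)\in\Pi,\ s\le\eps j\big\},$$
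which is within $\eps$ of $R(\eps j)$ by (\ref{Rdef}). For the actual array, Lemma \ref{poisson} provides a coupling in which $|S_j|=h_j$ for all $j\le m$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_n=r/(\eps L)$ and $b_n=\eps M/(\gamma r)$. These numbers do not depend on $T$. They are bounded away from zero and infinity because $\eps\asymp r/L$ and $\gamma\asymp M/L$. (For the finitely many small $n$, take $a_n=b_n=1$.) With this choice,
$$Z_n(t)=\frac{\eps}{\gamma r}\,Y_{\lfloor rt/\eps\rfloor}.$$
Put $R_n(t)=R(\eps\lfloor t/\eps\rfloor)$. Since the jumps of $R$ are isolated and $R$ has slope one between them, $R_n\to R$ almost surely in the Skorohod topology.

On $\mathcal G$, let $\phi_n$ be the piecewise linear time change that sends $\eps\theta_j/r$ to $\eps j$ for $0\le j\le m$ and has slope one afterwards. Then $|\phi_n(t)-t|\le\eps$ for all $t$. By Lemmas \ref{goodlem}, \ref{pathlem}, and \ref{raylem}, with probability tending to one,
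$$\sup_{t<\eps(m-1)}|Z_n(t)-R_n(\phi_n(t))|\le\eps+\frac{b_n}M(D+1)(2\Delta+7r).$$
The right-hand side tends to zero in probability by Lemma \ref{errlem}.

This holds for every fixed $T$, so the supremum still tends to zero in probability if $T=T_n$ tends to infinity slowly enough. Then $\eps m\ge cT_n\to\infty$. Realize all the couplings with the same process $R$. Every subsequence has a further subsequence along which the supremum tends to zero almost surely. Along it, $Z_n\to R$ almost surely, by the description of Skorohod convergence in terms of time changes \cite[Chapter 3, Proposition 5.3]{ek}. Hence $Z_n$ converges to $R$ in distribution.
\end{proof}

\section{Estimates for short pieces of the walk}\label{estsec}

It remains to prove Proposition \ref{est}.

\subsection{Case 1}\label{case1}

Here $\tau/w\le w/L\to0$, which gives (a). Part (b) is a hypothesis, and (c) holds because $\Cp_w(W_0)\le w^2/N=(w/L)^2$.

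For (d) and (e), we first show that
$$\kappa=P\big(X[0,\tau]\cap X(\tau,2\tau]=\emptyset\big)$$
is bounded away from zero. Let $V$ and $V'$ be independent lazy walks started at $o$. By reversibility, $\kappa=P(V[0,\tau]\cap V'(0,\tau]=\emptyset)$. Among the pairs $(s,t)\in[0,2\tau]^2$ with $V_s=V'_t$, which include $(0,0)$, consider one that maximizes $s+t$. If $s,t\le\tau$, then $V[s,s+\tau]$ and $V'(t,t+\tau]$ are disjoint. Since $P(V_s=V'_t)=p_{s+t}(o,o)$, the Markov property, (\ref{mix}), and (b) give
$$1\le\kappa\sum_{s,t\le\tau}p_{s+t}(o,o)+\frac{3(2\tau+1)^2}{2N}\le C\kappa+o(1).$$
Thus $\kappa\ge c$.

By (\ref{mix}), outside an event of probability at most $Cw^2/N=C(w/L)^2$, there are no $s,t<3w$ with $t-s\ge\tau$ and $X_s=X_t$. Outside that event, every $t\in W_1$ such that
\begin{equation}\label{taucut}
X[t-\tau,t]\cap X(t,t+\tau]=\emptyset
\end{equation}
is a local cut time, and hence belongs to $\Ret(W_1^+)$. So $1\ge\gamma\ge\kappa-o(1)$, which is (e). The events (\ref{taucut}) for $t=w,w+2\tau,w+4\tau,\dots$ are independent, and at least $w/(2\tau)\ge L/(2w)$ of these times lie in $W_1$. The probability in (d) is therefore at most
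$$(1-c)^{L/(2w)}+C(w/L)^2=o(w/L).$$

\subsection{Case 2}

Let $V,V',V''$ now be independent simple random walks on $\Z^4$ started at the origin. We use the following results of Lawler, which hold for all large $k$.
\begin{enumerate}
\item[(L1)] The probability that $V[1,k]$ avoids $V'[0,k]\cup V''[0,k]$ and that $0\notin V''[1,k]$ is at most $C/\log k$. See \cite[Theorem 3.5.1 and Corollary 4.2.5]{lawler}.
\item[(L2)] If $0\le j\le k-k(\log k)^{-6}$, then the probability that $[j,k]$ contains no cut time of $V[0,\infty)$ is at most $C\log\log k/\log k$. See \cite[Lemma 7.7.4]{lawler}.
\item[(L3)] The probability $\rho_k$ that $k$ is a retained time of $V[0,\infty)$ satisfies $\rho_k\asymp(\log k)^{-1/3}$. See \cite{law95}, and \cite{lsw} for refinements.
\end{enumerate}
We realize the walk on the torus as $X_t=X_0+\tilde X_t\pmod n$, where $\tilde X_t=V_{\nu(t)}$ and $\nu(t)$ is the number of heads in $t$ fair coin tosses. Here $X_0$, $V$, and $\nu$ are independent. We realize $X'$ from $V'$ in the same way.

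The eigenvalues of the lazy walk on $\Z_n^4$ are $1-\frac14\sum_{i=1}^4\sin^2(\pi z_i/n)\in[0,e^{-|z|^2/n^2}]$, for integer vectors $z\in(-n/2,n/2]^4$. Hence $|Np_t(x,y)-1|\le(1+Cn/\sqrt t)^4-1$ for $t\ge1$, and so
\begin{equation}\label{heat}
\tau\le Cn^2,\qquad p_t(x,y)\le C(t^{-2}+n^{-4}).
\end{equation}
These bounds give (a) and (b), since $L^2/N=\log n$ and $M^2/N=(\log n)^{1/3}$. Part (c) is the case $k=w$ of the next lemma.

\begin{Lemma}\label{caplem}
If $k\ge n(\log n)^2$, then $E[\Cp_k([0,k))^2]^{1/2}\le Ck^2/(N\log n)$.
\end{Lemma}

\begin{proof}
Let $\Gamma=\{V_s-V'_t:0\le s,t<n\}$. The paths $X[0,n)$ and $X'[0,n)$ can meet only if the uniform point $X'_0-X_0$ is congruent to an element of $\Gamma$. Thus $E[\Cp_n([0,n))]\le E|\Gamma|/N$.

Represent each element of $\Gamma$ by the lexicographically largest possible pair $(s,t)$. For such a pair, $V(s,n)-V_s$ avoids $V'[0,n)-V'_t$, and $V'(t,n)$ avoids $V'_t$. If $\sqrt n\le s,t<n-\sqrt n$, this event has probability at most $C/\log n$, by (L1) applied to the increments of $V$ after $s$ and of $V'$ before and after $t$. There are at most $Cn^{3/2}$ other pairs, so $E|\Gamma|\le Cn^2/\log n$.

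Now let $K=\lceil k/n\rceil$. By subadditivity,
$$\Cp_k([0,k))\le K\sum_{i=1}^K\Cp_n([(i-1)n,in)).$$
The summands are independent, are at most $n^2/N$, and have mean at most $Cn^2/(N\log n)$. The second moment of the right-hand side is therefore at most
$$\frac{K^2n^4}{N^2}\Big(\frac{CK^2}{(\log n)^2}+K\Big).$$
The lemma follows because $K\ge(\log n)^2$.
\end{proof}

The next lemma lets us transfer (L2) and (L3) to the torus.

\begin{Lemma}\label{liftlem}
With probability at least $1-C(\log n)^{-4/5}$, for all $s,t<3w$ we have $X_s=X_t$ if and only if $\tilde X_s=\tilde X_t$.
\end{Lemma}

\begin{proof}
Let $v=\lfloor n^2(\log n)^{-1/20}\rfloor$, and cover $[0,3w)$ by at most $C(\log n)^{1/10}$ consecutive intervals of length $v$. Suppose that $X_s=X_t$ but $\tilde X_s\ne\tilde X_t$.

If $s$ and $t$ lie in equal or adjacent intervals, then some coordinate of $\tilde X$ moves by at least $n/2$ within $2v$ steps of the start of an interval. By Hoeffding's maximal inequality, this has probability at most $C(\log n)^{1/10}e^{-n^2/(16v)}$, which is $o(1/\log n)$.

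Otherwise, the pieces of $X$ on two nonadjacent intervals meet. Given the earlier piece, (\ref{heat}) shows that the law of the starting point of the later piece is at most $CN/v^2$ times the uniform law. By Lemma \ref{caplem}, the two pieces meet with probability at most
$$\frac{CN}{v^2}\cdot\frac{Cv^2}{N\log n}\le\frac C{\log n}.$$
There are at most $C(\log n)^{1/5}$ pairs of intervals, and the lemma follows.
\end{proof}

\begin{proof}[Proof of (d) and (e)]
By Hoeffding's inequality and (L2), with probability at least $1-C\log\log n/\log n$, we have $|\nu(t)-t/2|\le w/20$ for $t=w,2w,3w$, and $V[0,\infty)$ has a cut time in each of $[0.6w,0.9w]$ and $[1.1w,1.4w]$. If $j$ is a cut time of $V[0,\infty)$, then $\max\{t:\nu(t)=j\}$ is a cut time of $\tilde X[0,\infty)$. So, outside an event of probability at most $C(\log n)^{-4/5}$, the conclusion of Lemma \ref{liftlem} holds and $\tilde X[0,\infty)$ has a cut time in each of $W_1$ and $W_2$.

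The cut time in $W_1$ is then a local cut time for $X$. Since $w/L\asymp(\log n)^{-9/20}$, this proves (d).

By (\ref{cut}), the cut time in $W_2$ ensures that $X(W_1^+)$ and $\tilde X[0,\infty)$ have the same retained times in $W_1$. A time $t$ is retained for $\tilde X[0,\infty)$ exactly when $\nu(t+1)>\nu(t)$ and $\nu(t)$ is retained for $V[0,\infty)$. This event has probability $\frac12E[\rho_{\nu(t)}]$. By (L3) and Hoeffding's inequality, this is of order $(\log n)^{-1/3}$, uniformly in $t\in W_1$. Therefore
$$\gamma=\frac1{2w}\sum_{t\in W_1}E[\rho_{\nu(t)}]+O\big((\log n)^{-4/5}\big)\asymp(\log n)^{-1/3}=\frac ML,$$
which is (e).
\end{proof}

\end{document}
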